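\documentclass[letterpaper,12pt]{article}
\usepackage{amssymb,amsmath}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\def\A{{\mathbb A}}
\def\P{{\mathbb P}}
\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\def\F{{\mathbb F}}
\def\O{{\cal O}}
\def\Ga{\Gamma}
\def\Pic{{\rm Pic}}
\def\Sha{{\rm Sha}}

\title{Toric fibrations with degenerate fibres\\ of arbitrary degree}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\baselineskip=15pt
\maketitle

\begin{abstract}
\noindent We construct rational points on families of torsors of a constant
torus with an arbitrary prescribed degenerate locus. For every finite solvable
group $G$ there are infinitely many splitting fields with Galois group $G$ for
which the descent variety has the Hilbert property. If $G$ has prime order, the
field can be chosen so that rational points are $v$-adically dense for almost
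all places $v$.
\end{abstract}

\section{Introduction}

Let $k$ be a number field. Skorobogatov \cite{Sk} reduced the arithmetic of a
pencil of torsors of a $k$-torus to that of certain explicit descent varieties.
By a theorem of Browning and Matthiesen \cite{BM}, these satisfy the Hasse
principle and weak approximation if $k=\Q$ and the degenerate fibres lie over
rational points. The same is expected for degenerate fibres over any closed
points, but for points of large degree even the Zariski density of rational
points is an open problem. In this note the closed points are arbitrary, and we
prove density and approximation theorems for suitable splitting fields.

Let $F_1,\ldots,F_r$ be finite extensions of $k$, and let
$f_i\in F_i[x_1,\ldots,x_n]$ be non-constant polynomials. We assume throughout
that $f=\prod_i N_{F_i/k}(f_i)$ is square-free. Let $U\subset\A^n_k$ be given by
$f\neq0$. For a finite extension $K/k$ define the $k$-variety $W(K)$ by
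\begin{equation}
f_i(x)=N_{K\otimes_k F_i/F_i}(z_i)\neq 0,\quad i=1,\ldots,r. \label{W}
\end{equation}
The projection $\pi:W(K)\to U$ is a torsor of a torus, so $W(K)$ is smooth and
geometrically integral. For example, let $P_1,\ldots,P_r$ be distinct closed
points of $\A^1_k$, let $a_i\in F_i=k(P_i)$ be the coordinate of $P_i$, and take
$f_i=\alpha_i(x_1-a_ix_2)$ with $\alpha_i\in F_i^*$. Then $W(K)$ is a dense open
subset of the descent variety $W_\alpha$ of \cite{Sk}, with $k_i=K\otimes_kF_i$.

Recall that a subset of $X(k)$ is {\em thin} if it is covered by a proper closed
subset and the images of $Y_j(k)$ under finitely many dominant generically
finite morphisms $Y_j\to X$ of degree at least 2, with $Y_j$ integral. A variety
$X$ has the {\em Hilbert property} if $X(k)$ is not thin. This implies that
$X(k)$ is Zariski dense. By a $G$-extension we mean a Galois field extension
with group $G$. Our main results are as follows.

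\begin{theo}\label{one}
Let $G$ be a finite solvable group and let $F/k$ be a finite extension. There is
a $G$-extension $K/k$, linearly disjoint from $F$, such that $W(K)$ has the
Hilbert property.
\end{theo}

\begin{theo}\label{two}
Let $p$ be a prime, let $N\geq1$, and let $F/k$ be a finite extension. There are
a $\Z/p$-extension $K/k$, linearly disjoint from $F$, and a finite set of places
$S$, such that $W(K)(k)$ is dense in $\prod_{v\in\Sigma}W(K)(k_v)$ for every set
$\Sigma$ of at most $N$ places outside $S$.
\end{theo}

Enlarging $F$ gives infinitely many such fields. If $G\neq1$ and $F$ contains
the fields $k(P_i)$, then the fibre of $W_\alpha\to\P^1_k$ over each $P_i$ is
non-split.

For a {\em prescribed} splitting field, the unconditional results obtained by
descent or by the fibration method need either few degenerate geometric fibres,
as in \cite{CSS, HWW}, or closed points of very small degree, as in
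\cite{BMS, BM, HW, BS, AW}. Unirationality gives Zariski density for conic
bundles with a rational point and at most seven degenerate geometric fibres
\cite{KM}, and in some further special cases \cite{Me}. Closed points of any
degree are allowed in \cite{SS, BST, FS}, where one averages over the
coefficients. That method finds points of height bounded in terms of the
coefficients, and so gives finitely many points on each surface.

Theorems \ref{one} and \ref{two} fall short of the conjecture in two ways. The
field $K$ is produced by the proof and cannot be prescribed, and we do not
obtain full weak approximation. On the other hand, there is no restriction on
the degrees, and for pointed families a finite list of fields suffices.

\begin{cor}\label{tor}
Let $G$ be a finite solvable group and let $d\geq1$. There is a finite set
$\cal K$ of $G$-extensions of $k$ with the following property. Let
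$U\subset\A^n_k$ be the complement of a hypersurface of degree at most $d$, and
let $M\in U(k)$. Then there is a field $K\in\cal K$, over which the irreducible
components of the hypersurface stay irreducible, such that for every $k$-torus
$T$ split by $K$, every $U$-torsor of $T$ with a $k$-point above $M$ has the
Hilbert property.
\end{cor}

Here is what these statements say about a single norm equation.

\begin{cor}\label{norm}
For a non-constant separable $P\in k[t]$, let $X_{K,P}$ be a smooth proper model
of the variety $N_{K/k}(z)=P(t)$. Let $G\neq1$ be finite and solvable.

{\rm (i)} For each $P$ there are infinitely many $G$-extensions $K/k$ such that
$X_{K,P}$ has the Hilbert property.

{\rm (ii)} If $G$ has prime order, then for each $P$ there are infinitely many
$G$-extensions $K/k$ such that $X_{K,P}(k)$ is dense in $X_{K,P}(k_v)$ for all
but finitely many $v$.

{\rm (iii)} For each $d\geq1$ there is a $G$-extension $K/\Q$ such that
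$X_{K,P}$ has the Hilbert property for a set of positive upper density of the
polynomials $P\in\Z[t]$ of degree $d$ with $P(0)=1$, ordered by height.
\end{cor}

Proposition \ref{fib} is a variant for pencils whose fibres need not be toric.

The group theory and the arithmetic lemmas are collected in \S2, and the results
above are proved in \S3.

The idea is simple. A sieve gives points $x$ for which $f(x)$ has a bounded
number of prime factors, though it says nothing about their Frobenius elements.
We work inside one large solvable extension of $k$, and choose a subfield in
which these primes split {\em after} choosing $x$. There are only finitely many
subfields, so one of them works for many $x$. Passing to a quotient of a large
group in order to kill a bounded number of obstructions is the shrinking
technique of Shafarevich, see \cite[\S9.6]{NSW}. The group-theoretic statement we
need goes back to Nikolov and Segal \cite{NS}. For a recent use of solvability in
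the fibration method see \cite{De}. Theorem \ref{two} also uses the Ramsey
theorem for vector spaces \cite{GLR}, which lets us make approximation problems
for different subfields compatible.

\section{Solvable groups and almost prime values}

The following lemma, for one word, is the theorem of Nikolov and Segal
\cite{NS}. We include a proof of the form that we use.

\begin{lem}\label{words}
Let $G$ be a finite solvable group. There is a constant $c(G)\geq1$ such that,
for all $m$, $R$ and all words $w_1,\ldots,w_R$ in $m$ letters and their
inverses, the system $w_1=\ldots=w_R=1$ has at least $c(G)^{-R}|G|^m$ solutions
in $G^m$.
\end{lem}
{\em Proof.} We use induction on $|G|$ and assume $G\neq1$. The Fitting subgroup
of a non-trivial finite solvable group is strictly larger than its Frattini
subgroup. Hence $G=AB$, where $A$ is a normal $p$-subgroup for some prime $p$,
and $B$ is a proper subgroup. All fibres of the product map
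$A^m\times B^m\to G^m$ have the same size. It is thus enough to find $D$,
depending only on $A$, such that for each solution $b\in B^m$ the proportion of
$a\in A^m$ for which $ab$ is a solution is at least $p^{-RD}$. We can then take
$c(G)=p^Dc(B)$.

Fix $b$. Since $w_j(b)=1$, the element $w_j(ab)$ is a product
$g_1\cdots g_l$, where each $g_h$ is the conjugate of some $a_i^{\pm1}$ by an
element of $B$ that does not depend on $a$. The augmentation ideal $I$ of
$\F_p[A]$ satisfies $I^{|A|}=0$. Expand $\prod_h(1+(g_h-1))$ in $\F_p[A]$. We see
that the coefficient $\epsilon_j(a)$ of the identity element in $w_j(ab)$ is a
sum of functions, each depending on fewer than $|A|$ of the $a_i$.

Identify the set $A$ with $\F_p^s$. Then $\epsilon_j$ is given by a polynomial in
$sm$ variables of degree at most $D=s(p-1)|A|$. The point $ab$ is a solution if
and only if $\epsilon_j(a)=1$ for $j=1,\ldots,R$. These equations hold at
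$a=(1,\ldots,1)$. By Warning's second theorem \cite{Wa}, a soluble system of
total degree at most $RD$ in $sm$ variables over $\F_p$ has at least
$p^{sm-RD}$ solutions. $\Box$

\begin{prop}\label{shrink}
For each finite solvable group $G$ and each $R\geq0$ there is a finite solvable
group $\Ga(G,R)$, any $R$ elements of which lie in the kernel of some surjective
homomorphism $\Ga(G,R)\to G$.
\end{prop}
{\em Proof.} Let $\mu$ be the number of maximal subgroups of $G$. At most
$\mu2^{-m}|G|^m$ elements of $G^m$ fail to generate $G$. Choose $m$ with
$\mu2^{-m}<c(G)^{-R}$. Let $\Ga(G,R)$ be the quotient of the free group on $m$
letters by the intersection of the kernels of all homomorphisms to $G$. It embeds
in a finite power of $G$, so it is finite and solvable. Given $R$ elements, lift
them to words. By Lemma \ref{words} some solution of the resulting system
generates $G$. $\Box$

\medskip

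\noindent{\bf Remark}. Solvability is necessary here, even for $R=1$; compare
\cite{Ab}. Suppose that $G$ is not solvable, and let $\Ga$ be any finite group.
A surjection $\Ga\to G$ maps the last term $\Ga_\infty$ of the derived series
onto $G_\infty\neq1$, so its kernel meets $\Ga_\infty$ inside a maximal normal
subgroup. Since $\Ga_\infty$ is perfect, it surjects onto the product of its
quotients by all the maximal normal subgroups. An element with non-trivial image
in every factor is killed by no surjection $\Ga\to G$.

\begin{lem}\label{fields}
Let $\Ga$ be a finite solvable group, $S$ a finite set of finite places of $k$,
and $F/k$ a finite extension. There is a $\Ga$-extension $E/k$, linearly disjoint
from $F$, in which the places of $S$ split completely.
\end{lem}
{\em Proof.} The absolute Galois group of each $k_v$ is topologically finitely
generated \cite[Thm. 7.4.1]{NSW}. Let $R$ be the total number of generators for
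$v\in S$, and put $\Ga'=\Ga(\Ga,R)$. By Shafarevich's theorem
\cite[Thm. 9.6.1]{NSW}, every finite solvable group, and so every power of
$\Ga'$, is a Galois group over $k$. This gives arbitrarily many linearly disjoint
$\Ga'$-extensions. As $F/k$ has finitely many intermediate fields, one of these
extensions, say $E'$, satisfies $E'\cap F=k$. Take for $E\subset E'$ the field
defined by a surjection $\Ga'\to\Ga$ that kills a decomposition group at each
$v\in S$. $\Box$

\medskip

The next lemma is needed only for Theorem \ref{two}. Lines and planes are vector
subspaces of dimension 1 and 2.

\begin{lem}\label{ramsey}
Given a prime $p$ and integers $N,s\geq1$, there is an $m$ with the following
property. Suppose that each line $\ell\subset V=\F_p^m$ is assigned a subspace
$V_\ell\subset V$ of codimension at most $N$ that contains $\ell$. Then $V$ has a
subspace $V'$ of dimension $s$ such that $V'\subset V_\ell$ for every line
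$\ell\subset V'$.
\end{lem}
{\em Proof.} We can assume $s\geq N+2$. Each plane $\Pi\subset V$ has a unique
basis $(b_1,b_2)$ in reduced row echelon form. Its lines are
$\ell_\lambda=\langle b_1+\lambda b_2\rangle$, for $\lambda\in\F_p$, and
$\ell_\infty=\langle b_2\rangle$. Colour $\Pi$ by the set of
$\lambda\in\F_p\cup\{\infty\}$ such that $\Pi\subset V_{\ell_\lambda}$. By the
theorem of Graham, Leeb and Rothschild \cite{GLR}, if $m$ is large in terms of
$p$ and $s$, there is a subspace $V'$ of dimension $s$ all of whose planes have
the same colour $C$. It suffices to show that $C=\F_p\cup\{\infty\}$.

Let $e_1,\ldots,e_s$ be the reduced echelon basis of $V'$. Given
$\lambda\in\F_p$, put $y=e_1+\lambda(e_2+\ldots+e_s)$. As $s-1>N$, the space
$V_{\langle y\rangle}\cap\langle e_2,\ldots,e_s\rangle$ contains a vector $b$
with leading coefficient 1. The plane $\langle y,b\rangle$ lies in
$V_{\langle y\rangle}$. Its reduced echelon basis is $(y-\lambda b,b)$, so
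$\ell_\lambda=\langle y\rangle$ and $\lambda\in C$. Similarly,
$V_{\langle e_s\rangle}\cap\langle e_1,\ldots,e_{s-1}\rangle$ contains a vector
$b$ with leading coefficient 1. The plane with reduced echelon basis $(b,e_s)$
shows that $\infty\in C$. $\Box$

\medskip

A {\em Schur cover} of a finite group $G$ is a finite central extension
$\widetilde G\to G$; the only property we need is that the inflation map
$H^2(G,\Q/\Z)\to H^2(\widetilde G,\Q/\Z)$ is zero. Such an extension always
exists, and it is solvable if $G$ is. The following classical way round the
failure of the Hasse norm principle goes back to Scholz and Tate.

\begin{lem}\label{schur}
Let $F\subset L\subset\widetilde L$ be number fields such that $\widetilde L/F$
and $L/F$ are Galois, and the map of their Galois groups is a Schur cover
$\widetilde G\to G$. If $c\in F^*$ is a norm from $\widetilde L$ locally at every
place, then $c$ is a norm from $L$.
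\end{lem}
{\em Proof.} Let $T$ and $T'$ be the norm 1 tori of $L/F$ and $\widetilde L/F$.
We need to show that the map $\Sha^1(F,T')\to\Sha^1(F,T)$ induced by
$N_{\widetilde L/L}$ is zero. By Poitou--Tate duality it is dual to
$\Sha^2(F,\widehat T)\to\Sha^2(F,\widehat{T'})$. Since $H^1(L,\Z)=0$ and
$\Sha^2(L,\Z)=0$, every element of $\Sha^2(F,\widehat T)$ comes from
$H^2(G,\widehat T)$. The sequence
$$0\to\Z\to\Z[G]\to\widehat T\to0$$
maps to the analogous sequence for $\widetilde G$, by the identity on $\Z$. This
identifies the map $H^2(G,\widehat T)\to H^2(\widetilde G,\widehat{T'})$ with the
inflation $H^3(G,\Z)\to H^3(\widetilde G,\Z)$, which is zero. $\Box$

\medskip

Our only analytic input is a standard consequence of the sieve
\cite[Ch. 9, 10]{HR}: {\em for each $D$ there is a number $R_0(D)$ such that, if
$g\in\Z[t]$ has degree at most $D$ and no prime divides all its values, then
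$g(t)$ has at most $R_0(D)$ distinct prime factors for infinitely many positive
integers $t$.} Put
$$R(d)=[k:\Q]\,R_0(d[k:\Q]).$$

Suppose that $\deg(f)\leq d$. Fix $e\in k^n$ at which the leading homogeneous
part $f_{\rm top}$ of $f$ does not vanish. Call a finite set $S$ of finite places
{\em large} if it contains all places above the primes $p\leq 2d[k:\Q]$, and if,
outside $S$, the vector $e$ and the coefficients of the $f_i$ are integral and
$f_{\rm top}(e)$ is a unit. We write $\O_S$ for the ring of $S$-integers. For
$v\notin S$ let $U(\O_v)$ be the set of $x\in\O_v^n$ with $f(x)\in\O_v^*$. It is
not empty, as one sees by looking at multiples of $e$.

\begin{lem}\label{sieve}
Let $S$ be large, let $\Omega_v\subset U(k_v)$ be non-empty open sets for
$v\in S$, and let $\Theta\subset k^n$ be thin. There is a non-zero
$x\in\O_S^n\setminus\Theta$ such that $x\in\Omega_v$ for $v\in S$, and at most
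$R(d)$ finite places outside $S$ divide $f(x)$. Moreover, the line $kx$ can be
taken arbitrarily close to $ke$ at all infinite places.
\end{lem}
{\em Proof.} We are free to add finitely many places $v$ to $S$, provided that we
choose $\Omega_v\subset U(\O_v)$ for them.

We first use this to dispose of $\Theta$, following \cite[\S\S3.5, 3.6]{Se}. The
set $\Theta$ is covered by a hypersurface and the images of $Y(k)$ for finitely
many finite morphisms $Y\to\A^n_k$ of degree at least 2, with $Y$ geometrically
integral. For each $Y$ there are $c<1$ and infinitely many $v$ such that the
image of $Y(\F_v)$ has at most $c|\F_v|^n$ elements \cite[Thm. 3.6.2]{Se}. Add a
new such place with large residue field, and let $\Omega_v\subset U(\O_v)$ be a
residue class outside this image. Treat the hypersurface in the same way. Then no
point of $\Theta$ lies in all the $\Omega_v$. Adding further places, we arrange
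that $S$ consists of all places above a finite set $\cal P$ of primes.

By strong approximation there is a $b\in\O_S^n$ lying in $\Omega_v$ for all
$v\in S$. Let $Q$ be a power of $\prod_{p\in\cal P}p$, and put
$$g(t)=N_{k/\Q}\big(f(b+Qte)\big)\in\Z[1/Q][t].$$
Take the power so high that $b+Qte\in\Omega_v$ for all $t\in\Z$ and $v\in S$, and
that $g(t)/g(0)\in1+p\Z_p[t]$ for all $p\in\cal P$. Dividing $g$ by a suitable
unit of $\Z[1/Q]$ gives a polynomial in $\Z[t]$ whose values are prime to $Q$.
Its degree is at most $d[k:\Q]$. A prime $p\notin\cal P$ exceeds this degree and
does not divide the leading coefficient, so it does not divide all the values.
The sieve now gives arbitrarily large $t$ for which $x=b+Qte$ has the required
properties. $\Box$

\section{Rational points on the descent varieties}

Write $W_v(K)\subset U(k_v)$ for the image of $W(K)(k_v)$ under $\pi$. This set
is open because $\pi$ is smooth. It depends only on the algebra
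$K\otimes_kk_v$, and equals $U(k_v)$ if $v$ splits completely in $K$. It contains
$U(\O_v)$ if $v$ lies outside a large set and is unramified in $K$, since units
are norms from unramified extensions. Finally, $W_v(E)\subset W_v(K)$ if
$K\subset E$.

Call a family $(y_v)$, indexed by the finite places, {\em admissible for $E$} if
$y_v\in W_v(E)$ for all $v$, and $y_v\in U(\O_v)$ for almost all $v$.

\begin{lem}\label{adm}
For each finite solvable group $\Ga$ and each finite extension $F/k$ there is a
$\Ga$-extension $E/k$, linearly disjoint from $F$, which has an admissible
family.
\end{lem}
{\em Proof.} Consider the $k$-variety $f_i(x)=u_i^{|\Ga|}\neq0$, where $u_i$ is
an $F_i$-variable and $i=1,\ldots,r$. Over an algebraic closure of $k$ the
conjugates of the $f_i$ are non-constant, square-free and pairwise coprime. By
Kummer theory this variety is geometrically integral. By the Lang--Weil estimate
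and Hensel's lemma it has an $\O_v$-point for all finite $v$ outside a finite set
$S$. The image $y_v\in U(\O_v)$ of such a point lies in $W_v(E)$ for every
extension $E/k$ of degree $|\Ga|$. Now take $E$ from Lemma \ref{fields}, and any
$y_v\in U(k_v)$ for $v\in S$. $\Box$

\begin{prop}\label{core}
Let $G$ be a finite solvable group with a Schur cover $\widetilde G$, let
$\deg(f)\leq d$, and put $\Ga=\Ga(\widetilde G,R(d)+[k:\Q])$. Let $E/k$ be a
$\Ga$-extension, linearly disjoint from each $F_i$, with an admissible family
$(y_v)$. Let $S_0$ be a large set outside which $E/k$ is unramified at all finite
places and $y_v\in U(\O_v)$.

Then $E$ contains a $G$-extension $K/k$ with the following property. For every
finite set of finite places $S\supset S_0$ and every choice of neighbourhoods in
{\rm (c)}, the points $x\in\O_S^n$ such that

{\rm (a)} $x\in\pi(W(K)(k))$,

{\rm (b)} each finite place $v\notin S$ dividing $f(x)$ splits completely in $K$,

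{\rm (c)} $x$ lies in a given neighbourhood of $y_v$ for $v\in S$, and $kx$ lies
in a given neighbourhood of $ke$ at each infinite place,

\noindent form a set that is not thin.
\end{prop}
{\em Proof.} Each surjection $\phi:\Ga\to\widetilde G$ defines fields
$K_\phi\subset\widetilde K_\phi\subset E$ with Galois groups $G$ and
$\widetilde G$ over $k$. Suppose that no $K_\phi$ has the stated property. Then
for each $\phi$ there are a set $S_\phi\supset S_0$ and neighbourhoods for which
the set $\Theta_\phi$ defined by (a), (b), (c) is thin. There are finitely many
$\phi$, so $\Theta=\bigcup\Theta_\phi$ is thin and $S=\bigcup S_\phi$ is finite.

For $v\in S$ choose an open neighbourhood $\Omega_v\subset W_v(E)$ of $y_v$ that
lies in all the given neighbourhoods of $y_v$, and also in $U(\O_v)$ if
$v\notin S_0$. Lemma \ref{sieve} provides a point $x\notin\Theta$ that satisfies
(c) for every $\phi$. This point lies in $\O_{S_0}^n$. The set $\Delta$ of finite
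places outside $S_0$ dividing $f(x)$ is disjoint from $S$ and has at most $R(d)$
elements.

In $\Ga$ choose a Frobenius element at each place of $\Delta$ and a complex
conjugation at each real place. By Proposition \ref{shrink} some $\phi$ kills all
these elements. Thus the places of $\Delta$ and the infinite places split
completely in $\widetilde K_\phi$. In particular, (b) holds for $K_\phi$ and
$S_\phi$.

We claim that $x\in W_v(\widetilde K_\phi)$ for every place $v$. If $v$ is
infinite or lies in $\Delta$, this holds because $v$ splits completely. If
$v\in S$, it holds because $x\in W_v(E)$. At any other place $\widetilde K_\phi$
is unramified and $x\in U(\O_v)$. So $f_i(x)$ is everywhere locally a norm from
$\widetilde K_\phi\otimes_kF_i$. By linear disjointness this is a
$\widetilde G$-extension of $F_i$, and Lemma \ref{schur} shows that $f_i(x)$ is a
norm from $K_\phi\otimes_kF_i$. This is (a). Hence $x\in\Theta_\phi$, a
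contradiction. $\Box$

\medskip

We shall use the following theorem of Bary-Soroker, Fehm and Petersen
\cite[Thm. 1.1]{BFP}. If $Y\to U$ is a dominant morphism of geometrically
integral varieties, and the $k$-points of $U$ whose fibre has the Hilbert
property form a set that is not thin, then $Y$ has the Hilbert property. Tori
have the Hilbert property, see \cite[\S4]{BFP}. Hence a $U$-torsor $Y$ of a torus
has the Hilbert property as soon as the image of $Y(k)$ in $U(k)$ is not thin.

\medskip

\noindent{\em Proof of Theorem} \ref{one}. Enlarge $F$ so that it contains all
the $F_i$. Take $\Ga$ as in Proposition \ref{core} and $E$ as in Lemma \ref{adm}.
For the field $K$ given by Proposition \ref{core} the set $\pi(W(K)(k))$ is not
thin. $\Box$

\medskip

\noindent{\em Proof of Theorem} \ref{two}. Again we assume that $F$ contains the
$F_i$. Put $s=R(d)+[k:\Q]+1$, where $d=\deg(f)$, and take $m$ from Lemma
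\ref{ramsey}. By Lemma \ref{adm} there is a $(\Z/p)^m$-extension $E/k$, linearly
disjoint from $F$, with $W_v(E)\neq\emptyset$ for all finite $v$. Let $S_0$ be a
large set containing the finite places ramified in $E$. Let $V\simeq\F_p^m$ be
the character group of ${\rm Gal}(E/k)$. A line $\ell\subset V$ defines a
$\Z/p$-extension $K_\ell/k$.

Suppose that no $K_\ell$ satisfies the conclusion. The fibres of
$W(K_\ell)\to U$ over $k$-points are products of Weil restrictions of norm
equations for cyclic extensions. They satisfy the Hasse principle by Hasse's norm
theorem, and weak approximation by Hilbert's theorem 90. Since $\pi$ is open on
local points, a failure of approximation on $W(K_\ell)$ is thus already visible
in $U$. Treating the lines one after another, we find pairwise disjoint sets
$\Sigma_\ell$, each of at most $N$ finite places outside $S_0$, and non-empty open
sets $\Omega_v\subset W_v(K_\ell)$ for $v\in\Sigma_\ell$, such that
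\begin{equation}
\pi(W(K_\ell)(k))\cap\prod_{v\in\Sigma_\ell}\Omega_v=\emptyset. \label{fail}
\end{equation}

Let $V_\ell\subset V$ consist of the characters that vanish on the Frobenius
elements of those $v\in\Sigma_\ell$ which split in $K_\ell$. This subspace
contains $\ell$ and has codimension at most $N$. Let $V'$ be the subspace of
dimension $s$ given by Lemma \ref{ramsey}. We claim that
\begin{equation}
\Omega_v\subset W_v(K_{\ell'})\quad\mbox{for all lines $\ell,\ell'\subset V'$
and all $v\in\Sigma_\ell$.} \label{compat}
\end{equation}
This is clear if $v$ splits in $K_{\ell'}$. If it does not, then it does not
split in $K_\ell$ either, because $\ell'\subset V_\ell$. In this case both
$K_\ell\otimes_kk_v$ and $K_{\ell'}\otimes_kk_v$ are the unramified extension of
degree $p$, so $W_v(K_\ell)=W_v(K_{\ell'})$. This proves (\ref{compat}).

Apply Lemma \ref{sieve} to $S=S_0\cup\bigcup_{\ell\subset V'}\Sigma_\ell$, with
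$\Omega_v=W_v(E)$ for $v\in S_0$. Let $x$ be the resulting point. The infinite
places and the places outside $S$ dividing $f(x)$ number fewer than $s$, and
their decomposition groups are cyclic. Hence they all split in $K_{\ell'}$ for
some line $\ell'\subset V'$. Then $x\in W_v(K_{\ell'})$ at these places. The same
holds for $v\in S$, by (\ref{compat}) and the choice of $\Omega_v$ for
$v\in S_0$. At the remaining places it holds because $x\in U(\O_v)$. By Hasse's
norm theorem $x\in\pi(W(K_{\ell'})(k))$. This contradicts (\ref{fail}) for the
line $\ell'$. $\Box$

\medskip

\noindent{\em Proof of Corollary} \ref{tor}. The group $\Ga$ of Proposition
\ref{core} depends only on $k$, $G$ and $d$. Fix $2^{d!}$ linearly disjoint
$\Ga$-extensions of $k$, and let $\cal K$ be the set of $G$-extensions contained
in one of them.

Let $f_1,\ldots,f_r\in k[x_1,\ldots,x_n]$ be equations of the irreducible
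components of the hypersurface, scaled so that $f_i(M)=1$. The geometric
components are defined over a Galois extension $F/k$ of degree at most $d!$,
which has fewer than $2^{d!}$ intermediate fields. So one of our
$\Ga$-extensions, say $E$, is linearly disjoint from $F$, and the $f_i$ stay
irreducible over $E$. The constant family $y_v=M$ is admissible for $E$.
Proposition \ref{core}, with $F_i=k$, gives a field $K\in\cal K$ contained in $E$
such that the set of $x\in U(k)$ for which all $f_i(x)$ are norms from $K$ is not
thin.

Let $T$ be split by $K$, with cocharacter lattice $\widehat T^\circ$. We have
$\Pic(U_K)=0$ and $K[U]^*=K^*\times\prod_if_i^{\Z}$. The Hochschild--Serre
spectral sequence gives
$$H^1(U,T)=H^1(G,\widehat T^\circ\otimes K[U]^*)=H^1(k,T)\oplus
\bigoplus_{i=1}^r H^1(G,\widehat T^\circ)\cup f_i.$$
Thus the class of a torsor $Y$ has the form $\xi_0+\sum\xi_i\cup f_i$. If $Y$ has
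a $k$-point above $M$, then $\xi_0=0$. If $f_i(x)$ is a norm from $K$, then
$\xi_i\cup f_i(x)=0$ by the projection formula. Hence the image of $Y(k)$ in
$U(k)$ is not thin. $\Box$

\medskip

\noindent{\em Proof of Corollary} \ref{norm}. The Hilbert property is a
birational invariant, and the $k_v$-points of a dense open subset of a smooth
variety are dense in its $k_v$-points. So (i) and (ii) are Theorems \ref{one} and
\ref{two} with $n=r=1$, $F_1=k$ and $f_1=P$. If $P(0)=1$, the torsor
$N_{K/\Q}(z)=P(t)\neq0$ has a rational point above $t=0$. By Corollary \ref{tor}
it has the Hilbert property for some $K\in\cal K$. One of these fields must
therefore work for a set of polynomials of upper density at least
$1/|{\cal K}|$. This proves (iii). $\Box$

\medskip

Conditions (b) and (c) of Proposition \ref{core} let us treat arbitrary fibres.
As usual, a scheme over a field is called split if it contains a non-empty
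geometrically integral open subscheme.

\begin{prop}\label{fib}
Let $P_1,\ldots,P_r$ be distinct closed points of $\A^1_k$, let $G$ be a finite
solvable group, and let $F/k$ be a finite extension containing the fields
$k(P_i)$. There is a $G$-extension $K/k$, linearly disjoint from $F$, with the
following property. Let $X$ be a smooth, proper, geometrically integral variety
with a morphism to $\P^1_k$ whose generic fibre is geometrically integral. Assume
that $X_\infty$ has a smooth $k$-point, that each $X_{P_i}$ becomes split over
$K\otimes_kk(P_i)$, and that all other closed fibres are split. Then the set of
$t\in k$ for which $X_t$ is smooth and everywhere locally soluble is not thin.
\end{prop}
{\em Proof.} Put $F_i=k(P_i)$, $f_i=x_1-a_ix_2$ and $y_v=e=(1,0)$. This family is
admissible for every $E$. Take $E$ from Lemma \ref{fields} and $K$ from
Proposition \ref{core}.

Given $X$, spread it out over $\O_S$, for a sufficiently large $S$. For a finite
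place $v\notin S$, the fibre over an $\F_v$-point of $\P^1$ is then split if the
point lies on the closure of no $P_i$, and also if $v$ splits completely in $K$.
By the Lang--Weil estimate we can assume that these split fibres have smooth
$\F_v$-points. Let $x$ satisfy (b), and put $t=(x_1:x_2)$. If the reduction of
$t$ lies on the closure of some $P_i$, then $v$ divides $f(x)$ and so splits
completely in $K$. Hensel's lemma thus gives $X_t(k_v)\neq\emptyset$ for all
finite $v\notin S$.

At the other places $X_t(k_v)\neq\emptyset$ when $t$ is close to $\infty$, by the
implicit function theorem, and this is ensured by (c). Finally, the inverse image
in $k^2\setminus\{0\}$ of a thin subset of $\P^1(k)$ is thin, and only finitely
many fibres are singular. $\Box$

\medskip

In particular, if the smooth fibres satisfy the Hasse principle, then the fibres
with a $k$-point are parametrised by a set that is not thin.

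\end{document}
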